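\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title[A Short Proof of Rigidity for Gauss Curvature Shrinkers]
{A Short Proof of Rigidity for Immersed Gauss Curvature Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42; Secondary 53C24, 58J50}

\keywords{Gauss curvature shrinker, immersed hypersurface, Poincar\'e inequality}

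\begin{document}

\begin{abstract}
We give a short proof of a recent theorem of J.~Wang: if $m\geq2$, then an
immersion $X:M^m\to\R^{m+1}$ of a closed connected manifold with
\[
    K=\inner{X}{\nu}
\]
is a diffeomorphism onto the unit sphere.  The argument takes place on one
component of $\{K>0\}$.  The shrinker equation allows us to integrate by parts
there without boundary terms, and a Bochner inequality then gives a Poincar\'e
inequality on the component.  Testing it on the position vector, as Ivaki and
Milman did in the convex case, shows that the component is round.  We use
neither the theory of convex bodies nor the classification of convex shrinkers.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $X(\cdot,t):M^m\to\R^{m+1}$ with unit normal $\nu$ and
Gauss--Kronecker curvature $K$ moves by the Gauss curvature flow if
\[
    \partial_tX=-K\nu.
\]
Firey~\cite{Firey1974} proposed this flow to describe worn stones, and
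conjectured that convex surfaces become round as they contract.
Andrews~\cite{Andrews1999} confirmed the conjecture in $\R^3$.  In all
dimensions, Guan and Ni~\cite{GuanNi2017} showed that the normalized flow of a
strictly convex hypersurface converges to a \emph{shrinker}, that is, to a
solution of $K=\inner{X}{\nu}$.

Closed strictly convex shrinkers are spheres.  Choi and
Daskalopoulos~\cite{ChoiDaskalopoulos2016} proved this by the maximum
principle, and Brendle, Choi, and Daskalopoulos~\cite{BCD2017} extended the
result to other powers of $K$.  Ivaki and Milman~\cite{IvakiMilman2023} found
a short integral proof.  They apply the local Brunn--Minkowski inequality, a
Poincar\'e inequality going back to Hilbert, to the coordinates of $X$.

All of these arguments assume that the hypersurface bounds a strictly convex
body.  Wang~\cite{Wang2026} recently removed this assumption.  With the shape
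operator $A=d\nu$ and $K=\det A$, the result reads as follows.

\begin{theorem}[Wang \cite{Wang2026}]\label{thm:main}
Let $M$ be a closed connected orientable manifold of dimension $m\geq2$.  If a
smooth immersion $X:M\to\R^{m+1}$ and a smooth unit normal field $\nu$ along
$X$ satisfy
\begin{equation}\label{eq:shrinker}
    K=\inner{X}{\nu}
    \qquad\text{on }M,
\end{equation}
then $X$ embeds $M$ onto the unit sphere $\Sph^m$ centered at the origin.
\end{theorem}

Wang starts from a component $U$ of $\{K>0\}$ on which $A>0$, and shows by
contradiction that $U=M$.  That step passes through van Heijenoort's
theorem~\cite{vanHeijenoort1952}, an unbounded convex set and its polar body,
a null-set lemma for recession directions, surface area measures, and an
interiority lemma of Saroglou.  The classification in~\cite{BCD2017} is then
applied to $M$.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of
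these tools.  We keep Wang's choice of $U$, but show directly that $U$ is round,
whether or not it has a boundary.  The strictly convex case is thus proved
along the way.  Beyond calculus on hypersurfaces and basic facts about $L^2$,
the only analytic input is interior regularity for linear elliptic equations.

Here is the idea.  The cofactor tensor $P$ of $A$ is smooth on all of $M$, and
\eqref{eq:shrinker} gives
\[
    P\nabla\log K=X^\top\qquad\text{on }U.
\]
The right side is bounded, so functions of $\log K$ are very good cutoff
functions near $\partial U$.  They show that the operator
$\cL u=K^{-1}\Div(KP\nabla u)$ has no nonconstant harmonic function in
$L^2(U,K\,d\mu)$.  By duality, a Bochner inequality for compactly supported
functions then implies Hilbert's inequality on $U$.  We apply it to $X-c$,
where $c$ is the mean of $X$.  One divergence identity turns the result into
$(X-c)^\top=0$.

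Several of these ingredients are known.  Lemma~\ref{lem:component} is
\cite[Lemma~3.2]{Wang2026}, and we reprove it.  On a smooth strictly convex
body, $\cL$ is the Hilbert--Brunn--Minkowski operator
\cite{KolesnikovMilman2022}, and Lemma~\ref{lem:bochner} is the Bochner
inequality of Shenfeld and van Handel~\cite{ShenfeldVanHandel2019}; see also
Milman~\cite{Milman2021}.  We derive it from an integral formula of the
classical type found in Chern~\cite{Chern1959}.  The duality step is
H\"ormander's $L^2$ method~\cite{Hormander1965}, and
Lemma~\ref{lem:liouville} is an analogue of Yau's $L^2$ Liouville theorem for
complete manifolds~\cite{Yau1976}.  The test functions, and the plan of the
last section, are due to Ivaki and Milman~\cite[Lemma~3.2]{IvakiMilman2023}.
What we add is the cutoff estimate of Lemma~\ref{lem:cutoff}, which makes this
method available on $U$, and the identity \eqref{eq:identity}, which replaces
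their computation on the Gauss sphere.

\medskip
Section~\ref{sec:preliminaries} collects notation and standard formulas.
Section~\ref{sec:component} introduces $U$, the operator $\cL$, and the cutoff
functions.  The Poincar\'e inequality is established in
Section~\ref{sec:poincare}, and Theorem~\ref{thm:main} is deduced from it in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $X$ and $\nu$ are as in Theorem~\ref{thm:main}.  The symbols
$\nabla$, $\Div$, and $d\mu$ refer to the induced metric.  We identify tangent
vectors with their images under $dX$, and orient $M$ so that
$d\mu=\det(\nu,\cdot,\dots,\cdot)$.  The Euclidean derivative of a tangent
field $\xi$ in the direction $v$ is $\nabla_v\xi-\inner{Av}{\xi}\nu$.

Let $^\top$ denote tangential projection.  For a constant vector
$c\in\R^{m+1}$, put $W=X-c$ and $s=\inner{W}{\nu}$.  Differentiation gives
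\begin{equation}\label{eq:basic}
    \nabla s=AW^\top,
    \qquad
    \nabla W^\top=\id-sA,
    \qquad
    \nabla c^\top=-\inner{c}{\nu}A.
\end{equation}
For $c=0$ we have $s=K$ by \eqref{eq:shrinker}, so
\begin{equation}\label{eq:basic-X}
    \nabla K=AX^\top,
    \qquad
    \nabla X^\top=\id-KA.
\end{equation}

Let $P$ be the cofactor tensor of $A$.  It is a polynomial in $A$, hence smooth
and self-adjoint on $M$, and $PA=AP=K\id$.  In particular,
\begin{equation}\label{eq:P-grad}
    P\nabla K=KX^\top,
    \qquad
    P\nabla s=KW^\top.
\end{equation}
Where $K\neq0$, we have $P=Kb$ with $b=A^{-1}$.  In an orthonormal frame, with
summation over repeated indices,
\[
    \nabla_iP_{ij}
      =K\bigl(b_{pq}b_{ij}-b_{ip}b_{qj}\bigr)\nabla_iA_{pq}=0,
\]
because $\nabla A$ is totally symmetric by the Codazzi equation.  Thus every
tangent field $\xi$ satisfies
\begin{equation}\label{eq:div-free}
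    \Div(P\xi)=\tr(P\nabla\xi)
    \qquad\text{on }\{K\neq0\}.
\end{equation}

We shall use the following standard local fact; see
\cite[Chapter~6]{Folland1995}.

\begin{theorem}[Interior regularity]\label{thm:weyl}
Let $\cL$ be a linear elliptic operator with smooth coefficients on a manifold
$U$, symmetric on $C_c^\infty(U)$ with respect to a smooth positive measure
$dV$.  If $\phi\in L^2(U,dV)$ and $\int_U\phi\,\cL u\,dV=0$ for all
$u\in C_c^\infty(U)$, then $\phi$ is smooth and $\cL\phi=0$.
\end{theorem}

\section{The convex component and the associated operator}
\label{sec:component}

We first locate a region on which $A$ is positive definite.

\begin{lemma}\label{lem:component}
After replacing $\nu$ by $-\nu$ if necessary, in a way that preserves
\eqref{eq:shrinker}, the set $\{K>0\}$ has a connected component $U$ on which
$A>0$.
\end{lemma}

\begin{proof}
The gradient of $\frac12|X|^2$ is $X^\top$, so its Hessian is $\id-KA$.  At a
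maximum point $p$ of $|X|$ we therefore have $KA\geq\id$.  Hence $K(p)\neq0$,
and $A_p$ is definite with the sign of $K(p)$.  If this sign is negative, then
$\det A_p=K(p)<0$ forces $m$ to be odd, and reversing $\nu$ changes the sign of
$A$ and of both sides of \eqref{eq:shrinker}.  So we may assume $A_p>0$.  On the
component $U$ of $\{K>0\}$ containing $p$, no eigenvalue of $A$ vanishes, and
all of them stay positive.
\end{proof}

Fix this normal and this component.  The boundary $\partial U$ may be empty or
irregular; we only use that $K=0$ on it.  On $U$ we have $P>0$, and we define a
finite measure and an elliptic operator by
\begin{equation}\label{eq:L}
    dV=K\,d\mu,
    \qquad
    \cL u=\frac1K\Div(KP\nabla u)
         =\Div(P\nabla u)+\inner{X^\top}{\nabla u}.
\end{equation}
The last equality follows from \eqref{eq:P-grad}.  Write $\|\cdot\|$ for the
norm of $L^2=L^2(U,dV)$, and set
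\[
    \cE(u,f)=\int_U\inner{P\nabla u}{\nabla f}\,dV,
    \qquad
    \cE(u)=\cE(u,u).
\]
For $u\in C_c^\infty(U)$ and $f\in C^\infty(U)$, the divergence theorem gives
\begin{equation}\label{eq:green}
    \int_Uf\,\cL u\,dV=-\cE(u,f)=\int_Uu\,\cL f\,dV.
\end{equation}

To handle functions without compact support, choose
$\zeta\in C_c^\infty((0,1))$ with $\int\zeta^2=1$.  For $j\geq1$, put
\[
    \eta(t)=\int_{-\infty}^t\zeta^2,
    \qquad
    \chi_j=\eta(j+\log K),
    \qquad
    N_j=U\cap\{K\leq e^{1-j}\}.
\]
The set $U\cap\{K\geq e^{-j}\}$ is compact, so $\chi_j\in C_c^\infty(U)$.
Moreover $0\leq\chi_j\leq1$, and $\chi_j=1$ on the open set $U\setminus N_j$.
The sets $N_j$ decrease and have empty intersection.

\begin{lemma}[Cutoff lemma]\label{lem:cutoff}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_U\Div(P\xi)\,d\mu=0$ for every smooth tangent field $\xi$ on $M$.
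\item $\sup_j\|\cL\chi_j\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of $\eta$ are evaluated at $j+\log K$, and $C$ denotes constants
independent of $j$.  By \eqref{eq:P-grad},
\begin{equation}\label{eq:P-chi}
    P\nabla\chi_j=\eta'X^\top.
\end{equation}
Hence
\[
    \left|\int_U\chi_j\Div(P\xi)\,d\mu\right|
      =\left|\int_U\eta'\inner{X^\top}{\xi}\,d\mu\right|
      \leq C\mu(N_j)\longrightarrow0.
\]
Since $\Div(P\xi)$ is bounded on $M$, this proves (i).

For (ii), let
\[
    q=\inner{X^\top}{\nabla\log K}=\frac1K\inner{AX^\top}{X^\top}.
\]
Then $0\leq Kq\leq C$ on $U$.  By \eqref{eq:L} and \eqref{eq:P-chi},
\[
    \cL\chi_j=\eta'\Div X^\top+(\eta'+\eta'')q.
\]
Our choice of $\eta$ gives
$(\eta'+\eta'')^2=\zeta^2(\zeta+2\zeta')^2\leq C\eta'$.  Therefore
\[
    K(\cL\chi_j)^2\leq C+C\eta'Kq^2
      \leq C+C\eta'q
      =C+C\inner{X^\top}{\nabla\chi_j}.
\]
Integrating against $d\mu$, we find
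\[
    \|\cL\chi_j\|^2\leq C\mu(M)-C\int_U\chi_j\Div X^\top\,d\mu,
\]
and the right side is bounded independently of $j$.
\end{proof}

\section{The Poincar\'e inequality on the component
\texorpdfstring{$U$}{U}}\label{sec:poincare}

The inequality will follow from two facts about $\cL$.  The first is a
consequence of the cutoff lemma.

\begin{lemma}[Liouville lemma]\label{lem:liouville}
If $\phi\in C^\infty(U)\cap L^2$ and $\cL\phi=0$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
The function $\psi=\sqrt{1+\phi^2}$ belongs to $L^2$, and
\[
    \cL\psi=\psi^{-3}\inner{P\nabla\phi}{\nabla\phi}\geq0.
\]
Since $\cL\chi_j$ vanishes outside $N_j$, formula \eqref{eq:green} and
Lemma~\ref{lem:cutoff}(ii) give
\[
    \int_U\chi_j\,\cL\psi\,dV
      =\int_{N_j}\psi\,\cL\chi_j\,dV
      \leq\|\cL\chi_j\|\left(\int_{N_j}\psi^2\,dV\right)^{1/2}
      \longrightarrow0.
\]
By Fatou's lemma, $\cL\psi=0$.  So $\nabla\phi=0$ on the connected set $U$.
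\end{proof}

The second fact concerns only compactly supported functions.

\begin{lemma}[Bochner inequality]\label{lem:bochner}
For every $u\in C_c^\infty(U)$,
\[
    m\,\cE(u)\leq\|\cL u\|^2.
\]
\end{lemma}

\begin{proof}
Consider the map $Z=uX+P\nabla u:U\to\R^{m+1}$, for which
$\inner{Z}{\nu}=Ku$.  For a tangent vector $v$,
\[
    \inner{dZ(v)}{\nu}=K\,du(v)-\inner{Av}{P\nabla u}=0.
\]
Thus $B=dZ$ is an endomorphism of the tangent bundle, and by \eqref{eq:L},
\[
    Bv=uv+du(v)X^\top+\nabla_v(P\nabla u),
    \qquad
    \tr B=mu+\cL u.
\]
Taking the exterior derivative of $\inner{dZ}{\nu}=0$ gives
$\inner{Bv}{Aw}=\inner{Bw}{Av}$.  So $B$ is self-adjoint for the inner product
$\inner{A\,\cdot}{\cdot}$, and at each point it has a basis of eigenvectors with
real eigenvalues $\beta_1,\dots,\beta_m$.

Now take the compactly supported $(m-1)$-form
\[
    \theta=\det(X,Z,dZ,dX,\dots,dX),
\]
in which $dX$ occurs $m-2$ times and entries are multiplied by the wedge
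product in the order of the columns.  Then
\[
    d\theta=\det(X,dZ,dZ,dX,\dots,dX)-\det(Z,dX,dZ,dX,\dots,dX).
\]
In both determinants the last $m$ columns are tangential, so only the normal
components $K$ and $Ku$ of the first columns contribute.  Evaluating on an
eigenbasis of $B$, we obtain
\[
    d\theta=(m-2)!\,
      \Bigl(\sum_{i\neq k}\beta_i\beta_k-(m-1)u\sum_i\beta_i\Bigr)K\,d\mu.
\]
The Cauchy--Schwarz inequality gives
$\sum_{i\neq k}\beta_i\beta_k\leq\frac{m-1}{m}(\tr B)^2$.  Since
$\int_Ud\theta=0$ and $m\geq2$, it follows that
\[
    0\leq\int_U(\tr B)(\tr B-mu)\,dV
     =\int_U(mu+\cL u)\,\cL u\,dV
     =\|\cL u\|^2-m\,\cE(u).
    \qedhere
\]
\end{proof}

We combine the two lemmas by duality.

\begin{proposition}\label{prop:poincare}
If $f\in C^\infty(M)$ and $\int_Uf\,dV=0$, then
\[
    m\|f\|^2\leq\cE(f).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:weyl} and Lemma~\ref{lem:liouville}, every element of $L^2$
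orthogonal to $\cL(C_c^\infty(U))$ is constant, and hence orthogonal to $f$.
So there are $u_k\in C_c^\infty(U)$ with $\cL u_k\to f$ in $L^2$.  The quantity
$\cE(f)$ is finite because $f$ and $P$ are smooth on $M$.  By \eqref{eq:green},
the Cauchy--Schwarz inequality, and Lemma~\ref{lem:bochner},
\[
    \left(\int_Uf\,\cL u_k\,dV\right)^2
      =\cE(u_k,f)^2
      \leq\cE(f)\,\cE(u_k)
      \leq\frac1m\,\cE(f)\,\|\cL u_k\|^2.
\]
In the limit this becomes $m\|f\|^4\leq\cE(f)\|f\|^2$, which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Choose $c\in\R^{m+1}$ so that $W=X-c$ satisfies $\int_UW\,dV=0$, and let
$s=\inner{W}{\nu}$ as before.  The gradients of the coordinates of $W$ are the
tangential parts of the standard basis vectors.  Applying
Proposition~\ref{prop:poincare} to each coordinate and summing, we get
\begin{equation}\label{eq:tested}
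    m\int_U|W|^2\,dV\leq\int_U\tr P\,dV.
\end{equation}

On the other hand, \eqref{eq:basic}, \eqref{eq:P-grad}, and
\eqref{eq:div-free} show that on $U$,
\begin{align*}
    \Div(KPW^\top)&=K\left(\inner{X^\top}{W^\top}+\tr P-msK\right),\\
    \Div(sPc^\top)&=K\left(\inner{c^\top}{W^\top}-ms\inner{c}{\nu}\right).
\end{align*}
Subtract, and use $K-\inner{c}{\nu}=s$ and $s^2=|W|^2-|W^\top|^2$.  The result
is
\begin{equation}\label{eq:identity}
    \Div\bigl(P(KW^\top-sc^\top)\bigr)
      =K\left((m+1)|W^\top|^2+\tr P-m|W|^2\right).
\end{equation}
By Lemma~\ref{lem:cutoff}(i), the left side has integral zero over $U$ with
respect to $d\mu$.  Together with \eqref{eq:tested}, this gives
\[
    (m+1)\int_U|W^\top|^2\,dV=\int_U\bigl(m|W|^2-\tr P\bigr)\,dV\leq0.
\]

Hence $W^\top=0$ on $U$.  By \eqref{eq:basic}, the function $s$ is constant on
$U$ and $sA=\id$ there.  So $K=s^{-m}$ is a positive constant on $U$.  As $K$
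vanishes on $\partial U$, this boundary is empty, and $U=M$ by connectedness.

Now $AX^\top=\nabla K=0$, so $X^\top=0$.  Then \eqref{eq:basic-X} gives
$KA=\id$, and taking determinants gives $K^{m+1}=1$.  Thus $K=1$ and $X=\nu$.
The immersion $X$ therefore maps the closed connected manifold $M$ into
$\Sph^m$, and is a covering map onto it.  Since $\Sph^m$ is simply connected
for $m\geq2$, the map $X:M\to\Sph^m$ is a diffeomorphism.
\qed

\end{document}
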